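\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{notate}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{const}[thm]{Construction}

\newcommand{\V}{\mathcal V}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A}
\newcommand{\bC}{\mathbf C}
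\newcommand{\bD}{\mathbf D}
\newcommand{\ms}{\mathcal S\mathrm{et}^+_\Delta}
\newcommand{\Catoo}{\mathcal C\mathrm{at}_\infty}
\newcommand{\Nsc}{\mathrm N^{\mathrm{sc}}}
\newcommand{\Csc}{\mathfrak C^{\mathrm{sc}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator*{\colim}{colim}

\title{Model categories and lax limits of $(\infty,2)$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18N65, 18N40, 18D20}

\begin{document}

\begin{abstract}
Gagna, Harpaz and Lanari showed that the $\infty$-bicategory of a model category tensored over marked simplicial sets has all small 2-limits and 2-colimits, provided that its enriched diagram categories carry the projective and injective model structures. We prove the converse: every locally small $\infty$-bicategory with small 2-limits and 2-colimits comes from such a model category, with both model structures on diagrams of every shape. No accessibility is assumed. Since the hypothesis on diagrams can be dropped from the direct statement, this determines exactly which $\infty$-bicategories come from model categories. The construction also applies to $(\infty,n)$-categories.
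\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Limits in an $(\infty,2)$-category come in several varieties: pseudo, lax, oplax, partially lax and weighted. Gagna, Harpaz and Lanari \cite{GHL} use their classification of fibrations of $\infty$-bicategories to organize these into \emph{inner} and \emph{outer} limits, together called \emph{2-limits}. Their main result on 2-limits is an existence theorem. Let $\M$ be a model category tensored over the category $\ms$ of marked simplicial sets, and let $\M_\infty$ be the scaled nerve of its category of fibrant-cofibrant objects. Suppose that $\M^{\J}$ carries the projective (resp.\ injective) model structure for every small $\ms$-category $\J$. Then, by \cite[Theorem 2]{GHL}, all small 2-limits (resp.\ 2-colimits) exist in $\M_\infty$, and they are weighted homotopy (co)limits in $\M$.

The usual way to meet this hypothesis is to assume that $\M$ is combinatorial, which makes $\M_\infty$ presentable. In this paper we show that the theorem in fact reaches every $\infty$-bicategory for which its two conclusions hold, subject only to the necessary size restriction. We call an $\infty$-bicategory \emph{locally small} if its mapping $\infty$-categories are essentially small and its objects, up to equivalence, form a class. Model categories are locally small and have all small limits and colimits. As in \cite{HTT}, their factorizations need not be functorial.

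\begin{introthm}[See Corollary \ref{c:main}]\label{t:A}
For an $\infty$-bicategory $\C$ the following are equivalent:
\begin{enumerate}
\item $\C$ is locally small and has all small inner and outer limits and colimits.
\item $\C\simeq\M_\infty$ for some $\ms$-tensored model category $\M$.
\item $\C\simeq\M_\infty$ for some left proper $\ms$-tensored model category $\M$ such that $\M^{\J}$ carries both the projective and the injective model structure for every small $\ms$-category $\J$.
\end{enumerate}
For any $\M$ as in \textup{(2)}, the 2-(co)limits of $\C$ are weighted homotopy (co)limits in $\M$.
\end{introthm}

The implication $(2)\Rightarrow(1)$ removes the hypothesis from \cite[Theorem 2]{GHL}. It follows quickly from known results. Our main contribution is $(1)\Rightarrow(3)$.

The proof works for a class of cartesian model categories $\V$ which we call \emph{bases} (Definition \ref{d:base}). It includes the saturated $(n-1)$-complicial sets, so we also obtain a statement about $(\infty,n)$-categories for every $n$. Let us call a $\V$-model category \emph{diagrammatic} if all of its small enriched diagram categories carry the projective and injective model structures.

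\begin{introthm}[See Corollary \ref{c:enriched}]\label{t:B}
Let $\V$ be a base. Every fibrant $\V$-category with small weighted homotopy limits and colimits is Dwyer--Kan equivalent to the category of fibrant-cofibrant objects of a left proper diagrammatic $\V$-model category.
\end{introthm}

There are two difficulties. First, a model category contains the strict limit and colimit of every diagram, and each of these must be assigned a homotopy type in the given $\V$-category $\bC$. We deal with this by embedding $\bC$, reflectively up to homotopy, in a model category $\N$ of small presheaves. The fibrations of $\N$ are chosen so that $\N$ is diagrammatic.

Second, one would like to localize $\N$ at $\bC$, but no small object argument is available to produce the factorizations. We enlarge the underlying category instead. For each map of diagrams $X\to Y$ we build a long tower of fibrations over $Y$ and under $X$. We then adjoin objects which force the limit of the tower to have the homotopy type of $X$. Using longer and longer towers ensures that later steps preserve what earlier steps achieved.

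In \S\ref{s:prelim} we fix conventions and give a criterion for a model category to be diagrammatic. In \S\ref{s:presheaves} we construct a model structure on small presheaves, and in \S\ref{s:ambient} we use it to build $\N$. The localization is carried out in \S\ref{s:gluing}, where Theorem \ref{t:B} is proved. In \S\ref{s:bicat} we return to $\infty$-bicategories and deduce Theorem \ref{t:A}.

\subsection*{Relation to other work}
The closest published results assume presentability. Presentable $\infty$-categories are those which come from combinatorial simplicial model categories \cite{Dugger}, \cite[Proposition A.3.7.6]{HTT}. Lack and Rosick\'y \cite{LR} develop the enriched counterpart, and presentable $(\infty,2)$-categories are studied by Abell\'an, Haugseng and Martini \cite{AHM}. Moser \cite{Moser} constructs projective and injective structures on enriched diagrams in accessible model categories. Without presentability, Szumi\l o \cite{Szumilo} presents cocomplete $\infty$-categories by cofibration categories, which are not required to have arbitrary strict colimits. The existence of weighted homotopy (co)limits in an arbitrary enriched model category is \cite[Theorem 5.5]{LR}.

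We borrow several techniques. Section \ref{s:presheaves} adapts the work of Chorny--Dwyer \cite{CD} and Day--Lack \cite{DL} on small functors, together with Cole's mixing of model structures \cite{Cole} and the classical notion of a regular path lifting function. The algebras of \S\ref{s:ambient} are an enriched variant of the algebraically fibrant objects of Nikolaus \cite{Nikolaus}, see also \cite{BH}. The cobar factorization and the gluing construction are taken from Shulman \cite{Sh19, Sh15}. The towers of \S\ref{s:gluing} are modeled on the iterated pullbacks of Cassidy--H\'ebert--Kelly \cite{CHK}, whose first step is the factorization of Bousfield--Friedlander \cite{BF}.

\section{Preliminaries}\label{s:prelim}

In this section we fix the setting and collect some general facts on enriched model categories. We fix an inaccessible cardinal $\kappa$. A set is \emph{small} if it has fewer than $\kappa$ elements, and is a \emph{class} if it has at most $\kappa$ elements. Unless declared large, categories have small hom-sets and a class of isomorphism classes of objects. Ordinals and cardinals other than $\kappa$ are small.

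\subsection{Bases of enrichment}

\begin{define}\label{d:base}
Fix a set $\Omega$ of positive integers. Let $\V$ be the category of small simplicial sets equipped, for each $n\in\Omega$, with a set of marked $n$-simplices containing the degenerate ones. Write $K^\sharp$ for a simplicial set $K$ with the maximal marking. A \emph{base} is such a category with a combinatorial cartesian model structure for which:
\begin{enumerate}
\item the cofibrations are the monomorphisms;
\item $(-)^\sharp$ is left Quillen for the Kan--Quillen model structure;
\item $\emptyset\to\Delta^0$ is not a weak equivalence.
\end{enumerate}
\end{define}

\begin{example}
The marked categorical model structure on $\ms$ is a base \cite[\S\S3.1.3--3.1.4]{HTT}. So are the Kan--Quillen model structure and the model structure for saturated $n$-complicial sets \cite{OR}. The latter presents $(\infty,n)$-categories \cite{Loubaton}.
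\end{example}

From now on $\V$ is a base. The underlying simplicial set functor is faithful and preserves limits and colimits. The cofibrations are generated by boundary inclusions and markings of simplices. These are maps of finitely presentable objects, so weak equivalences are stable under filtered colimits \cite{RR}. By (3) we may fix generating trivial cofibrations with non-empty domains. We fix an uncountable regular cardinal $\mu$ such that their codomains have fewer than $\mu$ simplices. For regular $\lambda\geq\mu$, the $\lambda$-filtered colimits in $\V$ then preserve fibrations and trivial fibrations. They also commute with $\lambda$-small limits, among which we count cotensors by objects with fewer than $\lambda$ simplices.

The letter $\J$ always denotes a small $\V$-category. The category $\V^{\J}$ has combinatorial projective and injective $\V$-model structures by \cite[Proposition A.3.3.2]{HTT}, whose hypotheses hold by \cite{Lawson}.

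\begin{notate}
A \emph{$\V$-model category} is a model category with a closed action of $\V$ by a left Quillen bifunctor. We write $\M^\circ$ for its full $\V$-subcategory of fibrant-cofibrant objects. We write $\{W,X\}$ and $W\star X$ for weighted limits and colimits, $i\pp k$ for pushout-products, and $\langle i,p\rangle$ for both pullback-homs and pullback-cotensors. We say \emph{pointwise} for properties of $\V$-valued functors checked in $\V$, and \emph{objectwise} for properties of $\J$-diagrams checked at each $j\in\J$.

Let $I=(\Delta^1)^\sharp$ and let $\delta\colon\{0\}\to I$ be the inclusion. Homotopies are taken with respect to $I$. A \emph{deformation inclusion} is a map $i\colon X\to Y$ admitting a retraction $t$ and a homotopy from $it$ (at $0$) to the identity (at $1$) which is constant on $X$.
\end{notate}

\begin{rem}\label{r:recognition}
We use the following consequence of the retract argument, and its dual. Suppose that a complete and cocomplete category has a weak factorization system $(\mathrm{Cof},\mathrm{TFib})$ and a class $W\supseteq\mathrm{TFib}$ closed under retracts and 2-out-of-3. Let $\mathrm{Fib}$ consist of the maps with the right lifting property against $\mathrm{Cof}\cap W$. If every map factors as a map in $W$ followed by a map in $\mathrm{Fib}$, then $(\mathrm{Cof},W,\mathrm{Fib})$ is a model structure.
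\end{rem}

\subsection{Weighted homotopy limits}

\begin{define}\label{d:complete}
Let $\bC$ be a \emph{fibrant} $\V$-category, that is, one with fibrant mapping objects. A $\V$-functor $H\colon\bC\to\V$ is \emph{weakly corepresentable} if it is pointwise fibrant and some vertex of some $H(c)$, called \emph{universal}, induces a pointwise weak equivalence $\bC(c,-)\to H$. Weakly representable presheaves are defined dually. We call $\bC$ \emph{complete} if the presheaf
\[ x\longmapsto \Nat_{\J}(W,\bC(x,X-)) \]
is weakly representable for every $X\colon\J\to\bC$ and every projectively cofibrant $W\colon\J\to\V$. A representing object is a \emph{weighted homotopy limit}. We call $\bC$ \emph{cocomplete} if $\bC^{\op}$ is complete.
\end{define}

Among pointwise fibrant functors, weak corepresentability passes in both directions along pointwise weak equivalences, since vertices lift up to homotopy.

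\begin{prop}[{\cite[Theorem 5.5]{LR}}]\label{p:necessary}
For every $\V$-model category $\M$, the $\V$-category $\M^\circ$ is complete and cocomplete.
\end{prop}

\begin{proof}
Let $X\colon\J\to\M^\circ$ and let $W$ be projectively cofibrant. The functor $\{-,X\}$ sends a generating cofibration $(K\to K')\times\J(j,-)$ to the fibration $X(j)^{K'}\to X(j)^K$. Hence $\{W,X\}$ is fibrant. Choose a trivial fibration $\ell\to\{W,X\}$ with $\ell$ cofibrant. Then $\M(x,\ell)\to\Nat_{\J}(W,\M(x,X-))$ is a trivial fibration for all cofibrant $x$. Colimits are dual.
\end{proof}

\subsection{Diagram categories}

Let $\M$ be a $\V$-model category. Restriction $\M^{\J}\to\M^{\Ob\J}$ has a left adjoint, built from tensors by the objects $\J(j,j')$. It also has a right adjoint, which sends a family $(X_{j'})$ to the \emph{cofree} diagram $j\mapsto\prod_{j'}X_{j'}^{\J(j,j')}$. All objects of $\V$ are cofibrant. So the left adjoint sends (trivial) cofibrations to objectwise ones, and the right adjoint sends (trivial) fibrations to objectwise ones. In particular, projective cofibrations are objectwise cofibrations, and dually.

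\begin{lemma}[{Cf.\ \cite[\S8]{Sh19}}]\label{l:cobar}
Every map $p\colon X\to Y$ in $\M^{\J}$ factors as $X\to E(p)\to Y$, where the first map is objectwise a deformation inclusion. If $p$ is an objectwise fibration (resp.\ trivial fibration), then the second map has the right lifting property against objectwise trivial cofibrations (resp.\ objectwise cofibrations).
\end{lemma}

\begin{proof}
Let $G$ be the monad on $\M^{\J}$ given by cofree diagrams. Let $CX$ be the totalization of $G^{\bullet+1}X$ with respect to $(\Delta^\bullet)^\sharp$. After evaluation at $j$, the coaugmented cosimplicial object $X\to G^{\bullet+1}X$ has extra codegeneracies. These make $X(j)\to CX(j)$ a deformation inclusion, naturally in $X$. (We order the cosimplicial object so that the homotopy has the required orientation.) Put $E(p)=Y\times_{CY}CX$. The homotopy on $CY(j)$ is constant on $Y(j)$, so the homotopy on $CX(j)$ restricts to $E(p)(j)$. This proves the first claim.

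Let $u_{jj'}$ be the unit $\Delta^0\to\J(j,j)$ if $j=j'$, and $\emptyset\to\J(j,j')$ otherwise. The $n$-th relative matching map of $G^{\bullet+1}p$ is cofree on the family, indexed by $j_0$, of maps
\[ \prod_{j_1,\dots,j_n}\langle u_{j_0j_1}\pp\cdots\pp u_{j_{n-1}j_n},\,p(j_n)\rangle . \]
If $p$ is an objectwise (trivial) fibration, then $Cp$ is therefore the limit of a tower of base changes of cofree maps on (trivial) fibrations. This proves the second claim.
\end{proof}

\begin{prop}\label{p:criterion}
Suppose that every map in $\M^{\J}$ factors as an objectwise weak equivalence followed by an objectwise fibration.
\begin{enumerate}
\item If the objectwise cofibrations are the left class of a weak factorization system, then the injective model structure exists.
\item If the objectwise trivial fibrations are the right class of a weak factorization system, then the projective model structure exists.
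\end{enumerate}
\end{prop}

\begin{proof}
Deformation inclusions are weak equivalences, so (1) follows from Lemma \ref{l:cobar} and Remark \ref{r:recognition}.

For (2) it suffices, by the same remark, to identify the objectwise fibrations with the maps that lift against all projective cofibrations $i$ which are objectwise weak equivalences. A map with this lifting property is an objectwise fibration by adjunction. Conversely, let $p\colon X\to Y$ be an objectwise fibration. Put $E=E(p)$ and form the fibrewise mapping path object
\[ X'=X\times_E(E^I\times_{Y^I}Y). \]
The map $X\to E$ is objectwise a weak equivalence between fibrations over $Y$. It thus factors as $X\to X'\to E$, where the second map is an objectwise trivial fibration and the first has a retraction over $Y$. Given a square from $i$ to $p$, we lift first against $E\to Y$, then against $X'\to E$, and finally retract to $X$.
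\end{proof}

\section{Small presheaves and strong fibrations}\label{s:presheaves}

In this section we construct a diagrammatic model structure on the small presheaves on a $\V$-category with weak limits. Its weak equivalences are pointwise. We use fewer fibrations than in \cite{CD}, so that deformation inclusions become cofibrations. This is what produces the injective model structures.

\subsection{Weak limits}

For a $\V$-category $\bA$, let $\cP(\bA)$ be the $\V$-category of \emph{small} presheaves, that is, those which are left Kan extended from a small full subcategory.

\begin{define}
We say that $\bA$ \emph{has weak limits} if the following holds for every small full subcategory $\bA_0$ and every $W\colon\bA_0\to\V$. There is a map $W\to\bA(g,-)|_{\bA_0}$, with $g\in\bA$, from which every map $W\to\bA(a,-)|_{\bA_0}$ is induced by some morphism $a\to g$.
\end{define}

\begin{prop}\label{p:small}
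Suppose that $\bA$ has weak limits.
\begin{enumerate}
\item $\cP(\bA)$ is closed under small pointwise weighted limits and colimits.
\item Every map in $\cP(\bA)^{\J}$ factors as $qi$, where $q$ is a pointwise trivial fibration and $i$ is the left Kan extension of a projective cofibration in $\V^{\J\times\bA_0^{\op}}$ for some small $\bA_0$. The map $i$ is a pointwise monomorphism and has the left lifting property against pointwise trivial fibrations.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\lambda\geq\mu$ be regular. Call $\bA_0$ \emph{$\lambda$-closed} if it contains a weak limit $g$ for each $\lambda$-presentable $W\in\V^{\bA_0}$. Such a $W$ is left Kan extended from fewer than $\lambda$ objects. Hence, by adjoining weak limits in $\lambda$ steps, we may enlarge any small subcategory to a small $\lambda$-closed one.

Let $\bA_0$ be $\lambda$-closed and $a\in\bA$. Every map from a $\lambda$-presentable functor to $\bA(a,-)|_{\bA_0}$ factors through a corepresentable functor on $\bA_0$. The corepresentables are therefore cofinal in the canonical $\lambda$-filtered diagram of $\lambda$-presentable objects, and $\bA(a,-)|_{\bA_0}$ is a $\lambda$-filtered colimit of functors $\bA_0(a_t,-)$. So the left Kan extension of a presheaf $X$ on $\bA_0$ has value $\colim_tX(a_t)$ at $a$. It follows that left Kan extension from $\bA_0$ preserves $\lambda$-small limits, pointwise monomorphisms and pointwise trivial fibrations. It is also fully faithful and preserves colimits.

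Every small diagram in $\cP(\bA)$ comes from a $\lambda$-closed $\bA_0$, with $\lambda$ as large as we wish. This gives (1). For (2), we factor on $\J\times\bA_0^{\op}$ and extend. The lifting property holds by adjunction.
\end{proof}

\subsection{Strong fibrations}

Let $\E=\cP(\bA)$, where $\bA$ has weak limits. The case of the terminal $\V$-category, for which $\E=\V$, is allowed.

\begin{define}\label{d:strong}
A map $p$ in $\E$ is a \emph{strong fibration} if:
\begin{enumerate}
\item $\langle k,p\rangle$ is a split epimorphism for every trivial cofibration $k$ of $\V$;
\item $\langle k,p\rangle$ has the right lifting property against deformation inclusions for every cofibration $k$ of $\V$.
\end{enumerate}
\end{define}

Strong fibrations are pointwise fibrations. They are closed under retracts and under $\langle k,-\rangle$ for cofibrations $k$. To produce them we use an algebraic description.

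Let $\Gamma$ be the disjoint union of the set of generating trivial cofibrations and the set of maps $\delta\pp k$, where $k\colon K\to K'$ is a generating cofibration. Each member $\gamma\colon S\to S'$ of $\Gamma$ is a trivial cofibration with $S\neq\emptyset$. For $p\colon X\to Y$, let
\[ \Pi_\gamma(p)=X^S\times_{Y^S}Y^{S'} \]
be the object of lifting problems $(\phi,\psi)$. If $\gamma=\delta\pp k$, the projection of $S'=I\times K'$ onto $\{0\}\times K'\subseteq S$ is an idempotent $e$, which acts on $\Pi_\gamma(p)$. Let $\Pi^0_\gamma(p)\cong X^{K'}$ be its object of fixed points. These problems have the \emph{canonical lift} $(\phi,\psi)\mapsto\phi e$. For the other members of $\Gamma$, put $\Pi^0_\gamma(p)=\emptyset$.

\begin{define}
A \emph{partial filling} of $p$ consists of monomorphisms $D_\gamma\to\Pi_\gamma(p)$ and maps $s_\gamma\colon D_\gamma\to X^{S'}$ over $\Pi_\gamma(p)$, for $\gamma\in\Gamma$, such that $s_\gamma$ is the canonical lift on $D_\gamma\cap\Pi_\gamma^0(p)$. It is a \emph{filling} if $D_\gamma=\Pi_\gamma(p)$ for all $\gamma$.
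\end{define}

\begin{lemma}\label{l:filling}
A map is a strong fibration if and only if it admits a filling.
\end{lemma}

\begin{proof}
Let $\gamma=\delta\pp k$ and write $q=\langle k,p\rangle\colon X_1\to Y_1$. Then $\Pi^0_\gamma\to\Pi_\gamma$ is the inclusion of constant paths $X_1\to X_1\times_{Y_1}Y_1^I$. The map $\min\colon I\times I\to I$ makes it a deformation inclusion. If $p$ is a strong fibration, the canonical lift therefore extends to a section of $\langle\gamma,p\rangle$. The sections for the other members of $\Gamma$ exist by condition (1).

Conversely, let $p$ have a filling. Both conditions of Definition \ref{d:strong} are right lifting properties of $\langle k,p\rangle$, so they may be checked for generating $k$. Condition (1) is then clear. For (2), let $i\colon B\to B'$ be a deformation inclusion with retraction $t$ and homotopy $h$. A square from $i$ to $q$, with components $f$ and $g$, has the lift $\mathrm{ev}_1\circ s_\gamma\circ(ft,gh)$. This restricts to $f$ on $B$, because $s_\gamma$ lifts constant paths to constant paths.
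\end{proof}

\begin{lemma}\label{l:free}
Let $p\colon X\to Y$ be a map in $\E^{\J}$, with a partial filling of each $p(j)$. Then $p$ factors as a pointwise trivial cofibration $u\colon X\to\overline X$ followed by a map $\overline p$, with fillings of the $\overline p(j)$ extending the given ones, such that:
\begin{enumerate}
\item If the given partial fillings are empty, then $u$ has the left lifting property against objectwise strong fibrations.
\item If $\E^{\J}=\V$ and $Y=\Delta^0$, then $u$ is initial among filling-preserving maps from $X$ to objects with a filling.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $j$ and $\gamma$, abbreviate $\Pi=\Pi_\gamma(p(j))$, and similarly $\Pi^0$ and $D$. The map $D^+=D\amalg_{D\cap\Pi^0}\Pi^0\to\Pi$ is a monomorphism, and $s_\gamma$ extends to $D^+$ by the canonical lift. Let $X\to X'$ be obtained by attaching all the maps
\[ \J(j,-)\times\bigl((D^+\to\Pi)\pp\gamma\bigr), \]
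using evaluation on $\Pi\times S$ and $s_\gamma$ on $D^+\times S'$. This is a pointwise trivial cofibration, and $p$ extends to $p'\colon X'\to Y$. The new cells give a partial filling of $p'(j)$ with domain $\Pi$. Indeed, $\Pi\to\Pi_\gamma(p'(j))$ is a monomorphism commuting with $e$, so it meets $\Pi^0_\gamma(p'(j))$ in $\Pi^0$.

Iterate this step, taking colimits at limit ordinals, to obtain objects $X_\xi$. As $\Pi_\gamma$ commutes with $\mu$-filtered colimits, $\overline X=X_\mu$ carries fillings $\overline s$. Claim (2) holds because a filling-preserving map extends uniquely at each step.

For (1), consider a square from $u$ to an objectwise strong fibration $q$, with bottom map $g$. Choose fillings $s^q$ of the $q(j)$. We construct compatible lifts $f_\xi$ on $X_\xi$ such that
\[ f_\xi\circ\overline s(\phi,\psi)=s^q\bigl(f_\xi\phi,\;g\circ\overline s(\phi,\psi)\bigr) \]
on the domains of the partial fillings of $X_\xi$. On $\Pi^0$ this equation is automatic, as both sides equal $f_\xi\phi e$. So it holds on $D^+$, and its right hand side defines $f_{\xi+1}$ on the new cells. At limit ordinals we take colimits.
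\end{proof}

\subsection{The model structure}

\begin{prop}\label{p:mixed}
If $\bA$ has weak limits, then the pointwise weak equivalences and the strong fibrations make $\cP(\bA)$ a left proper diagrammatic $\V$-model category. Its cofibrations are monomorphisms.
\end{prop}

\begin{proof}
By Lemmas \ref{l:filling} and \ref{l:free}, the objectwise strong fibrations in $\E^{\J}$ are the right class of a weak factorization system whose left maps are pointwise trivial cofibrations. A strong fibration which is a weak equivalence is a pointwise trivial fibration. Hence Proposition \ref{p:small}(2) and the dual of Remark \ref{r:recognition} give a model structure on $\E^{\J}$ with objectwise fibrations and weak equivalences. This constructs both the model structure on $\E$ and all the projective ones.

Every cofibration is a retract of a composite $ui$, with $i$ as in Proposition \ref{p:small} and $u$ as in Lemma \ref{l:free}. It is thus a pointwise monomorphism, and $\E$ is left proper because $\V$ is. If $k$ is a cofibration of $\V$ and $p$ a strong fibration, then $\langle k,p\rangle$ is a strong fibration. It is a pointwise weak equivalence when $k$ or $p$ is a weak equivalence. So $\E$ is a $\V$-model category.

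Finally, deformation inclusions are cofibrations in $\E$ by Definition \ref{d:strong}(2). Factor a map of $\E^{\J}$ as a projective cofibration followed by an objectwise trivial fibration, and apply Lemma \ref{l:cobar} to the latter. The result is an objectwise cofibration followed by a map which lifts against all objectwise cofibrations. Now apply Proposition \ref{p:criterion}(1).
\end{proof}

\section{An ambient model category}\label{s:ambient}

Our goal in this section is to embed a complete and cocomplete $\V$-category in one of the model categories of Proposition \ref{p:mixed}. The category $\bA$ will consist of weakly corepresentable functors with chosen fillings. We study such fillings in \S\ref{s:alg}, establish closure properties of weakly corepresentable functors in \S\ref{s:corep}, and construct $\bA$ in \S\ref{s:embedding}.

\subsection{Algebras}\label{s:alg}

An \emph{algebra} is an object $Z\in\V$ with a filling of $Z\to\Delta^0$. Algebras are fibrant. The forgetful functor $U\colon\Alg\to\V$ creates limits and $\mu$-filtered colimits, and $Z^K$ is an algebra whenever $Z$ is. The category $\Alg$ is built from $\V$ by inserters and equifiers of accessible functors. It is therefore accessible \cite[Chapter 2]{AR}, and so locally presentable. We enrich it by letting maps $K\to\Alg(Z,Z')$ be homomorphisms $Z\to (Z')^K$. By the adjoint functor theorem, $\Alg$ has all small weighted colimits and $U$ has an enriched left adjoint $T$. A $\V$-functor into $\Alg$ is the same as a $\V$-functor into $\V$ with $\V$-natural fillings.

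A presheaf on $\J$ is \emph{cellular} if it is built from $\emptyset$ by a transfinite composite of pushouts of maps $(K\to K')\times\J(-,j)$, with $K\to K'$ a monomorphism.

\begin{lemma}\label{l:alg}
The following maps are trivial cofibrations in $\V$:
\begin{enumerate}
\item the unit $K\to UTK$;
\item $UZ\amalg_KK'\to U(Z\amalg_{TK}TK')$, for an algebra $Z$, a map $K\to UZ$ and a monomorphism $K\to K'$;
\item $P\star UZ\to U(P\star Z)$, for $Z\colon\J\to\Alg$ and a cellular presheaf $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each case we give the source a partial filling, such that filling-preserving maps from it to an algebra correspond to homomorphisms out of the algebra in the target. The claim then follows from Lemma \ref{l:free}(2). For $\gamma\colon S\to S'$ we take $D_\gamma=\emptyset$ in (1), $D_\gamma=(UZ)^S$ in (2), and $D_\gamma=P\star(UZ)^S$ in (3), with the lifts induced by those of $Z$. Only in (3) is it not immediate that this is a partial filling.

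Let $(K_t\to K'_t)\times\J(-,j_t)$ be the cells of $P$. Naturally in $Y\colon\J\to\V$, we have
\[ (P\star Y)_n=\coprod_t\bigl((K'_t)_n\setminus (K_t)_n\bigr)\times Y(j_t)_n . \]
An $n$-simplex of $D_\gamma$ is thus a pair $(x,\phi)$, with $x$ an $n$-simplex of $K'_t$ outside $K_t$ and $\phi\colon\Delta^n\times S\to UZ(j_t)$. Its image in $(P\star UZ)^S$ sends a simplex $(\sigma,a)$ of $\Delta^n\times S$ to the class of $(\sigma^*x,\phi(\sigma,a))$. If $\sigma$ is surjective, then $\sigma^*x$ is still outside $K_t$. Since $S\neq\emptyset$, the image therefore determines $x$, and then all $\phi(\sigma,a)$ with $\sigma$ surjective. These simplices generate $\Delta^n\times S$. Hence $D_\gamma\to(P\star UZ)^S$ is a monomorphism.

It follows that the simplices of $D_\gamma\cap\Pi^0_\gamma$ are the pairs $(x,\phi)$ with $\phi e=\phi$. On these the given lift is the canonical one.
\end{proof}

\subsection{Weakly corepresentable functors}\label{s:corep}

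Let $\bC$ be a fibrant $\V$-category.

\begin{const}\label{c:resolution}
Let $H\colon\J\times\bC\to\V$ be such that each $H(j,-)$ is weakly corepresentable, with a universal vertex in $H(j,c_j)$. Let $\bC_0$ be the full subcategory on the $c_j$. Choose a pointwise trivial fibration $H_0\to H|_{\J\times\bC_0}$ with $H_0$ projectively cofibrant, and lift the universal vertices to $h_j\in H_0(j,c_j)$. Each $H_0(j,-)$ is projectively fibrant and cofibrant, so $h_j$ induces a homotopy equivalence $\bC_0(c_j,-)\to H_0(j,-)$. Let $H'$ be the left Kan extension of $H_0$ to $\J\times\bC$. Then $\bC(c_j,-)\to H'(j,-)$ is a homotopy equivalence, and so $H'\to H$ is a pointwise weak equivalence.
\end{const}

\begin{lemma}\label{l:closure}
Suppose that $\bC$ is cocomplete. For $H$ as above and $W\colon\J\to\V$ projectively cofibrant, the functor $c\mapsto\Nat_{\J}(W,H(-,c))$ is weakly corepresentable. In particular, weakly corepresentable functors are closed under cotensors, under pullbacks along pointwise fibrations, and under limits of continuous towers of pointwise fibrations.
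\end{lemma}

\begin{proof}
Put $F(j,x)=\Nat(H'(j,-),\bC(x,-))$. This is fibrant, and evaluation at $h_j$ is a weak equivalence $F(j,x)\to\bC(x,c_j)$. So $F(j,-)$ is weakly representable, with a universal vertex whose value on $h_j$ is homotopic to the identity. The dual of Construction \ref{c:resolution} gives $F_0$ on $\J^{\op}\times\bC_0^{\op}$, with vertices $f_j$. The pairing between $F_0$ and $H'$ induces a natural map
\[ H'(j,c)\longrightarrow H''(j,c):=\Nat_{\bC_0^{\op}}(F_0(j,-),\bC(-,c)). \]
Composing it with the weak equivalences $\bC(c_j,c)\to H'(j,c)$ and $H''(j,c)\to\bC(c_j,c)$ given by $h_j$ and $f_j$, we get a map homotopic to the identity. So $H\leftarrow H'\to H''$ is a zig-zag of pointwise weak equivalences. Applying $UT$, we may connect $H$ and $H''$ through pointwise fibrant functors. It thus suffices to treat $H''$. But
\[ \Nat_{\J}(W,H''(-,c))\cong\Nat_{\bC_0^{\op}}(W\star F_0,\bC(-,c)), \]
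and $W\star F_0$ is projectively cofibrant. The first claim follows by cocompleteness. The limits in the second claim are homotopy limits, so they are naturally weakly equivalent to limits with projectively cofibrant weights.
\end{proof}

\subsection{The embedding}\label{s:embedding}

\begin{define}
Let $\N$ be a $\V$-model category. A $\V$-functor $r\colon\bC\to\N^\circ$, written $c\mapsto r_c$, is a \emph{reflective embedding} if it is a weak equivalence on mapping objects and $c\mapsto\N(X,r_c)$ is weakly corepresentable for every cofibrant $X$.
\end{define}

\begin{prop}\label{p:ambient}
Let $\bD$ be a complete and cocomplete fibrant $\V$-category. Then there are a complete and cocomplete fibrant $\V$-category $\bC$, a Dwyer--Kan equivalence $\bC\to\bD$, a $\V$-category $\bA$ with weak limits, and a reflective embedding $\bC\to\cP(\bA)^\circ$.
\end{prop}

The proof requires two lemmas. The first provides $\bC$.

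\begin{lemma}\label{l:cellular}
There is a $\V$-category $\bC$, whose objects are the ordinals below $\kappa$, and a $\V$-functor $\pi\colon\bC\to\bD$ which is surjective on objects and a trivial fibration on mapping objects, with the following property. For every $c$ and $\alpha$, the restriction of $\bC(-,c)$ to the full subcategory $\bC_\alpha$ on the ordinals below $\alpha$ is cellular.
\end{lemma}

\begin{proof}
The category $\bD$ is non-empty, and we may assume that its objects form a class. List them, with repetitions, as $(d_\alpha)_{\alpha<\kappa}$. We construct $\pi\colon\bC_\alpha\to\bD$ recursively, taking unions at limit ordinals. Given $\bC_\alpha$, consider the $\V$-category of triples consisting of a presheaf $P$ on $\bC_\alpha$, an object $d\in\bD$ and a map $P\to\bD(\pi-,d)$. Its mapping objects are
\begin{equation}\label{e:comma}
\Nat(P,P')\times_{\Nat(P,\bD(\pi-,d'))}\bD(d,d').
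\end{equation}
It contains $\bC_\alpha$ as the full subcategory on the triples $(\bC_\alpha(-,c),\pi c)$, and the mapping object from $c$ to $(P,d)$ is $P(c)$. Choose a pointwise trivial fibration $P\to\bD(\pi-,d_\alpha)$ with $P$ cellular, and obtain $\bC_{\alpha+1}$ by adding this triple. For objects of $\bC_{\alpha+1}$, the projection from \eqref{e:comma} to $\bD(d,d')$ is a base change of a trivial fibration.

We prove cellularity by induction on $c$. For $c<\alpha$ the restriction is representable. For $c\geq\alpha$ the restriction to $\bC_c$ is cellular by construction, with cells $(K\to K')\times\bC(-,c')$ for $c'<c$. By induction each such cell restricts to a relative cell complex on $\bC_\alpha$.
\end{proof}

This $\bC$ is fibrant. It is complete and cocomplete, since universal vertices lift along $\pi$. Let $\cS$ be the $\V$-category of $\V$-functors $\bC\to\Alg$ which are left Kan extended from some $\bC_\alpha$. It has small mapping objects and all small weighted colimits. Let $\cS'\subseteq\cS$ be the full subcategory on those $Z$ for which $UZ$ is weakly corepresentable.

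\begin{lemma}\label{l:reflection}
Every $Z\in\cS$ admits a map $Z\to Z'$, with $Z'\in\cS'$, through which every map from $Z$ to an object of $\cS'$ factors.
\end{lemma}

\begin{proof}
Let $Z$ be extended from $Z_0\colon\bC_\alpha\to\Alg$. Then $Z(c)=P_c\star Z_0$, where $P_c=\bC(-,c)|_{\bC_\alpha}$ is cellular. Let $W_0\to UZ_0$ be a projectively cofibrant replacement, and let $W\colon\bC\to\V$ be the left Kan extension of $W_0$. Both maps in
\[ W(c)=P_c\star W_0\longrightarrow P_c\star UZ_0\longrightarrow UZ(c) \]
are weak equivalences. For the first, this is because $P_c\star-$ is left Quillen for the injective model structure. For the second it is Lemma \ref{l:alg}(3).

By completeness there is a map $W\to\bC(\ell,-)$ which is sent to a weak equivalence by $\Nat(-,\bC(x,-))$ for every $x$. Factor it, on some $\bC_\beta\supseteq\bC_\alpha$ containing $\ell$, as a projective cofibration followed by a trivial fibration, and extend to $\bC$. We get a pointwise monomorphism $W\to W'$ followed by a homotopy equivalence $W'\to\bC(\ell,-)$. Put
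\[ Z'=Z\amalg_{TW}TW'\in\cS . \]
The maps $W'\to UZ\amalg_WW'\to UZ'$ are pointwise weak equivalences, by left properness of $\V$ and Lemma \ref{l:alg}(2). So $Z'\in\cS'$.

Let $Y\in\cS'$. The map $\Nat(W',UY)\to\Nat(W,UY)$ is a fibration. It is a weak equivalence, since $UY$ is pointwise fibrant and receives a weak equivalence from some $\bC(x,-)$. It is therefore surjective on vertices, and so every map $Z\to Y$ extends to $Z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:ambient}]
Let $\bA=(\cS')^{\op}$. It has weak limits, obtained by forming a weighted colimit in $\cS$ and applying Lemma \ref{l:reflection}. Define a presheaf $r_c$ on $\bA$ by $r_c(Z)=UZ(c)$. It is represented by $T\bC(c,-)$, which lies in $\cS'$ by Lemma \ref{l:alg}(1). So $r_c$ is small and cofibrant. It is fibrant by Lemma \ref{l:filling}, since it has a natural filling. On mapping objects $r$ is the weak equivalence $\bC(c,d)\to UT\bC(c,d)$.

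Let $X\in\cP(\bA)$ be cofibrant. By Proposition \ref{p:small}(2), it receives a weak equivalence from the left Kan extension of a projectively cofibrant presheaf $X_0$ on a small $\bA_0$. This gives a natural weak equivalence $\cP(\bA)(X,r_c)\to\Nat_{\bA_0^{\op}}(X_0,r_c)$. The target is weakly corepresentable in $c$ by Lemma \ref{l:closure}, applied to $H(Z,c)=UZ(c)$.
\end{proof}

\section{Localization by gluing}\label{s:gluing}

In this section we turn a reflective embedding into an equivalence by enlarging and localizing its target. We describe the enlargements in \S\ref{s:sequences} and study their homotopy theory in \S\ref{s:level} and \S\ref{s:local}. In \S\ref{s:factor} we choose them so that all the required factorizations exist.

\subsection{Gluing sequences}\label{s:sequences}

The result we are aiming for is the following.

\begin{thm}\label{t:localization}
Let $\N$ be a left proper diagrammatic $\V$-model category whose cofibrations are monomorphisms. Let $\bC$ be a cocomplete fibrant $\V$-category and $r\colon\bC\to\N^\circ$ a reflective embedding. Then there are a left proper diagrammatic $\V$-model category $\M$ and a fully faithful left Quillen $\V$-functor $\iota\colon\N\to\M$ such that $\iota r$ is a Dwyer--Kan equivalence $\bC\to\M^\circ$.
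\end{thm}

We fix $\N$, $\bC$ and $r$ as in the theorem.

\begin{const}\label{c:gluing}
A \emph{gluing sequence} of length $\alpha$ consists of $\V$-categories $\K_\beta$, for $\beta\leq\alpha$, defined recursively as follows. We put $\K_0=\N$, and at limit ordinals we take the inverse limit. To pass from $\K_\beta$ to $\K_{\beta+1}$ we choose:
\begin{itemize}
\item a regular cardinal $\lambda_\beta\geq\mu$;
\item a cofibrant object $P\in\K_\beta$;
\item a tower $Q\colon\lambda_\beta^{\op}\to\K_\beta$ under $P$, such that each $P\to Q_\xi$ is a cofibration.
\end{itemize}
Cofibrations are defined just below. These data give a map of $\V$-functors
\[ L_\beta X=\colim_{\xi<\lambda_\beta}\K_\beta(Q_\xi,X)\longrightarrow R_\beta X=\K_\beta(P,X). \]
An object of $\K_{\beta+1}$ is an object $X\in\K_\beta$ with a factorization $L_\beta X\to X_\beta\to R_\beta X$ of this map in $\V$. We omit the restriction functors from the notation. The mapping objects are defined by letting $\K_{\beta+1}(X,Y)\to\K_\beta(X,Y)$ be the base change of
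\begin{equation}\label{e:hom}
\langle L_\beta X\to X_\beta,\;Y_\beta\to R_\beta Y\rangle
\end{equation}
along the map induced by $L_\beta$ and $R_\beta$.

A map $f\colon X\to Y$ in $\K_\alpha$ has a component $f_{\N}$ in $\N$. For each $\beta<\alpha$ it also has a \emph{latching map} and a \emph{matching map}
\[ X_\beta\amalg_{L_\beta X}L_\beta Y\to Y_\beta, \qquad X_\beta\to Y_\beta\times_{R_\beta Y}R_\beta X . \]
We call $f$ a \emph{cofibration} (resp.\ \emph{anodyne}) if $f_{\N}$ and all latching maps are cofibrations (resp.\ trivial cofibrations). We call $f$ a \emph{level fibration} (resp.\ \emph{trivial fibration}) if $f_{\N}$ and all matching maps are fibrations (resp.\ trivial fibrations).
\end{const}

The $\V$-category $\K_\alpha$ has all small weighted limits and colimits, and restriction preserves them. Since $R_\beta$ preserves limits, they are given recursively by
\begin{equation}\label{e:colim}
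\{W,X\}_\beta=\{W,X_\beta\},\qquad (W\star X)_\beta=L_\beta(W\star X)\amalg_{W\star L_\beta X}W\star X_\beta .
\end{equation}
For $\alpha\leq\alpha'$, restriction $\K_{\alpha'}\to\K_\alpha$ has a fully faithful enriched left adjoint $\iota$, given by $(\iota X)_\beta=L_\beta(\iota X)$ for $\beta\geq\alpha$. We use $\iota$ to regard $\K_\alpha$ as a full subcategory of $\K_{\alpha'}$. By \eqref{e:colim}, \emph{the functor $\iota$ preserves $\lambda$-small limits whenever $\lambda_\beta\geq\lambda$ for all $\alpha\leq\beta<\alpha'$.}

\begin{lemma}\label{l:wfs}
\leavevmode
\begin{enumerate}
\item The category $\K_\alpha^{\J}$ has three weak factorization systems, in which:
\begin{enumerate}
\item the right class is that of objectwise trivial fibrations, and every left map is an objectwise cofibration;
\item the right class is that of objectwise level fibrations, and every left map is objectwise anodyne;
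\item the left class is that of objectwise cofibrations.
\end{enumerate}
In $\K_\alpha$ itself, the left classes of \textup{(a)} and \textup{(b)} are the cofibrations and the anodyne maps.
\item If $i$ is a cofibration and $p$ a level fibration in $\K_\alpha$, then $\langle i,p\rangle$ is a fibration in $\V$. It is trivial if $i$ is anodyne or $p$ is a trivial fibration.
\item The functor $\iota\colon\K_\alpha^{\J}\to\K_{\alpha'}^{\J}$ preserves the three left classes and the right classes of \textup{(a)} and \textup{(b)}. It preserves the right class of \textup{(c)} if the $\lambda_\beta$ with $\beta\geq\alpha$ exceed a bound depending only on $\J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Weak factorization systems on $\N^{\J}$ and $\V^{\J}$ determine one on $\K_\alpha^{\J}$, by conditions on $f_{\N}$ and on the latching or matching maps. This is the usual Reedy argument \cite{Sh15}. A factorization $X\to Z\to Y$ is extended from $\K_\beta^{\J}$ to $\K_{\beta+1}^{\J}$ by factoring
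\[ X_\beta\amalg_{L_\beta X}L_\beta Z\longrightarrow Y_\beta\times_{R_\beta Y}R_\beta Z , \]
and a lift is extended by lifting a latching map against a matching map. For (a) and (b) we use the two projective systems. For (c) we use the injective cofibrations and trivial fibrations.

(2) For a map $k$ of $\V$, the matching maps of $\langle k,p\rangle$ are obtained by applying $\langle k,-\rangle$ to those of $p$. The claim follows by adjunction.

(3) We argue by induction on $\alpha'$. The new latching maps of $\iota p$ are isomorphisms. Its matching map at $\beta\geq\alpha$ is the $\lambda_\beta$-filtered colimit of the maps $\langle P\to Q_\xi,\iota p\rangle$ in $\V^{\J}$. In cases (a) and (b), these are pointwise trivial fibrations, resp.\ fibrations, by (2). In case (c) they are injective trivial fibrations, because $(P\to Q_\xi)\pp k$ is an objectwise cofibration for each monomorphism $k$ of $\V^{\J}$. As $\V^{\J}$ is combinatorial, its injective trivial fibrations are closed under sufficiently filtered colimits.
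\end{proof}

A \emph{cofibrant replacement} of $X\in\K_\alpha$ will mean a trivial fibration $\widetilde X\to X$ with $\widetilde X$ cofibrant.

\subsection{Level equivalences}\label{s:level}

The next notion lets us handle objects which are not cofibrant.

\begin{define}
A map $f\colon X\to Y$ in $\K_\alpha$ is a \emph{level equivalence} if $f_{\N}$ is a weak equivalence and, for every $\beta<\alpha$, the square
\[ (L_\beta X\to X_\beta)\longrightarrow(L_\beta Y\to Y_\beta) \]
is a homotopy pushout in $\V$.
\end{define}

The functors $\iota$ preserve level equivalences.

\begin{lemma}\label{l:level}
\leavevmode
\begin{enumerate}
\item If $f$ is a level equivalence, then $g$ is one if and only if $gf$ is.
\item Anodyne maps, trivial fibrations and homotopy equivalences are level equivalences.
\item A level fibration which is a level equivalence is a trivial fibration.
\item The pushout of a level equivalence along a cofibration is a level equivalence.
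\end{enumerate}
\end{lemma}

\begin{proof}
We first note that if $f$ is a cofibration, then all $L_\beta f$ and $f_\beta$ are monomorphisms. Indeed, $f_{\N}$ is a monomorphism by hypothesis. If all components below $\beta$ are monomorphisms, then so is each $\K_\beta(Q_\xi,f)$, and hence $L_\beta f$. The map $f_\beta$ is a pushout of $L_\beta f$ followed by the latching map.

Claim (1) is the pasting law for homotopy pushouts. For anodyne maps, (2) follows from the previous paragraph. If $f$ is a trivial fibration, then so are $L_\beta f$ and $R_\beta f$ by Lemma \ref{l:wfs}(2), and hence so is $f_\beta$. If $f$ is a homotopy equivalence, then so are $f_{\N}$, $L_\beta f$ and $f_\beta$. This proves (2).

For (3), assume inductively that the restriction of $f$ to $\K_\beta$ is a trivial fibration. Then $L_\beta f$ and $R_\beta f$ are trivial fibrations. So $f_\beta$ is a weak equivalence, and hence so is the matching map.

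For (4), let $X\to X'$ be a level equivalence, $X\to Y$ a cofibration and $Y'=X'\amalg_XY$. On the component in $\N$ we use left properness. At $\beta$, the pushouts
\[ B=X_\beta\amalg_{L_\beta X}L_\beta Y \quad\text{and}\quad B'=X'_\beta\amalg_{L_\beta X'}L_\beta Y' \]
are homotopy pushouts by the first paragraph. By pasting, $(L_\beta Y\to B)\to(L_\beta Y'\to B')$ is a homotopy pushout. By \eqref{e:colim}, $(B\to Y_\beta)\to(B'\to Y'_\beta)$ is a pushout, and $B\to Y_\beta$ is a cofibration. Pasting these two squares gives the claim.
\end{proof}

The following is an analogue of \cite[Proposition 13.2.1]{Hirschhorn}.

\begin{lemma}\label{l:retract}
Let $i\colon X\to Y$ be a cofibration, and let $\widetilde\imath\colon\widetilde X\to\widetilde Y$ be a cofibration between cofibrant replacements which lies over $i$. Then $i$ is a retract of the composite of a pushout of $\widetilde\imath$ with an anodyne map.
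\end{lemma}

\begin{proof}
Put $Y'=X\amalg_{\widetilde X}\widetilde Y$. By Lemma \ref{l:level}, $\widetilde Y\to Y'$ is a level equivalence, and hence so is $Y'\to Y$. Factor the latter as an anodyne map $Y'\to Y''$ followed by a level fibration. By the same lemma $Y''\to Y$ is a trivial fibration, so it has a section under $X$.
\end{proof}

\subsection{Weak equivalences and local objects}\label{s:local}

The objects $r_c$ are cofibrant and level fibrant in every $\K_\alpha$. By Lemma \ref{l:wfs}(2), maps lift to cofibrant replacements uniquely up to homotopy. We therefore have functors
\[ \Phi_c\colon\K_\alpha^{\op}\to\Ho(\V),\qquad \Phi_c(X)=\K_\alpha(\widetilde X,r_c). \]

\begin{define}
A map in $\K_\alpha$ is a \emph{weak equivalence} if it is inverted by $\Phi_c$ for all $c\in\bC$. An object is \emph{local} if it is level fibrant and receives a level equivalence from some $r_c$.
\end{define}

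The functors $\iota$ commute with $\Phi_c$. They thus preserve and detect weak equivalences. They also preserve local objects.

\begin{lemma}\label{l:weak}
\leavevmode
\begin{enumerate}
\item Level equivalences are weak equivalences.
\item Let $p\colon Z\to Z'$ be a level fibration, with $Z$ local and $Z'$ local or terminal. Then $p$ lifts against every cofibration $i$ which is a weak equivalence.
\item Let $i$ be a cofibration of $\K_\alpha$ and $k$ a cofibration of $\V$. Then $i\pp k$ is a cofibration, and it is a weak equivalence if $i$ or $k$ is.
\item Weak equivalences are stable under pushout along cofibrations.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:level}, every level equivalence factors as an anodyne map followed by a trivial fibration. If $X\to Y$ is a level equivalence, we apply this to $\widetilde X\to Y$ and obtain an anodyne map of cofibrant replacements. This gives (1).

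Apply the same factorization to a level equivalence $r_c\to Z$ with $Z$ level fibrant. An anodyne map between cofibrant and level fibrant objects is a homotopy equivalence, by Lemma \ref{l:wfs}(2). So $\K_\alpha(B,r_c)\to\K_\alpha(B,Z)$ is a weak equivalence for every cofibrant $B$. In the situation of (2), choose $\widetilde\imath$ as in Lemma \ref{l:retract}. It follows that $\K_\alpha(\widetilde\imath,Z)$ and $\K_\alpha(\widetilde\imath,Z')$ are trivial fibrations, and hence so is $\langle\widetilde\imath,p\rangle$. Now (2) follows from Lemma \ref{l:retract}.

For (4), let $X\to X'$ be a weak equivalence and $X\to Y$ a cofibration. Cover them by cofibrations $\widetilde X\to\widetilde X'$ and $\widetilde X\to\widetilde Y$ between cofibrant replacements, and consider
\[ \widetilde Y\longrightarrow\widetilde Y\amalg_{\widetilde X}\widetilde X'\longrightarrow Y\amalg_{\widetilde X}\widetilde X'\longrightarrow Y\amalg_XX'. \]
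The first map is a weak equivalence, since $\K_\alpha(-,r_c)$ sends it to a base change of a trivial fibration. The other two are pushouts along cofibrations of the level equivalences $\widetilde Y\to Y$ and $X\amalg_{\widetilde X}\widetilde X'\to X'$. This proves (4). The same three maps, with the roles of $\widetilde Y$ and $\widetilde X'$ exchanged in the first, show that cofibrations which are weak equivalences are stable under arbitrary pushouts.

In (3), Lemma \ref{l:wfs}(2) shows that $i\pp k$ is a cofibration, and is anodyne if $i$ is anodyne or $k$ is trivial. Suppose that $i$ is a weak equivalence. By Lemma \ref{l:retract} and the stability just noted, we may assume that $i$ has cofibrant domain. Then so does $i\pp k$, and $\K_\alpha(i\pp k,r_c)=\langle k,\K_\alpha(i,r_c)\rangle$ is a trivial fibration.
\end{proof}

To have enough local objects we need a condition on the chosen towers.

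\begin{define}
A gluing sequence is \emph{admissible} if $c\mapsto L_\beta r_c$ is weakly corepresentable for every $\beta$.
\end{define}

\begin{lemma}\label{l:replacement}
If the gluing sequence is admissible, then every $X\in\K_\alpha^{\J}$ admits an objectwise weak equivalence $X\to\widehat X$ with $\widehat X$ objectwise local.
\end{lemma}

\begin{proof}
We first show, by induction on $\beta\leq\alpha$, that $c\mapsto\K_\beta(B,r_c)$ is weakly corepresentable for every cofibrant $B\in\K_\beta$. For $\beta=0$ this is the hypothesis on $r$. By \eqref{e:hom}, the map $\K_{\beta+1}(B,r_c)\to\K_\beta(B,r_c)$ is a base change of the fibration
\[ \langle L_\beta B\to B_\beta,\;L_\beta r_c\to R_\beta r_c\rangle . \]
Here $L_\beta r_c\to R_\beta r_c$ is a fibration. Its source is weakly corepresentable in $c$ by admissibility, and its target is so by induction. Hence Lemma \ref{l:closure} gives the successor step. It also gives the limit step, where we have a continuous tower of fibrations.

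Now choose an objectwise cofibrant replacement $\widetilde X\to X$, using Lemma \ref{l:wfs}(1a). Apply Construction \ref{c:resolution} to $H(j,c)=\K_\alpha(\widetilde X(j),r_c)$, and form the weighted limits
\[ Z(j)=\{H_0(j,-),r|_{\bC_0}\} \]
in $\K_\alpha$. They are level fibrant, and $H_0\to H$ gives a map of diagrams $\widetilde X\to Z$. The vertex $h_j$ induces a homotopy equivalence $Z(j)\to r_{c_j}$. The composite $\widetilde X(j)\to r_{c_j}$ is the universal vertex, and so is a weak equivalence.

Factor $\widetilde X\to Z$ as an objectwise cofibration $\widetilde X\to Z'$ followed by an objectwise trivial fibration. Then $Z'(j)\to r_{c_j}$ is a map of cofibrant and level fibrant objects, and $\K_\alpha(B,-)$ sends it to a weak equivalence for each cofibrant $B$. So it has a homotopy inverse, and $Z'(j)$ is local. Finally, use Lemma \ref{l:wfs}(1b) to choose an objectwise anodyne map $X\amalg_{\widetilde X}Z'\to\widehat X$ with $\widehat X$ objectwise level fibrant. By Lemma \ref{l:level}, $Z'\to\widehat X$ is an objectwise level equivalence. Hence $\widehat X$ is objectwise local, and $X\to\widehat X$ is an objectwise weak equivalence by 2-out-of-3.
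\end{proof}

\subsection{Factorizations}\label{s:factor}

We now come to the main step, in which a gluing sequence is extended so as to factor one given map.

\begin{prop}\label{p:step}
Suppose given an admissible gluing sequence of length $\alpha$, a map $X\to Y$ in $\K_\alpha^{\J}$ with $\J$ non-empty, and a regular cardinal $\lambda\geq\mu$. Then there are a tower $(Z_\xi)_{\xi<\lambda}$ under $X$ in $\K_\alpha^{\J}$, and an admissible extension of the sequence to a length $\alpha'>\alpha$, with $\lambda_\beta=\lambda$ for $\alpha\leq\beta<\alpha'$, such that:
\begin{enumerate}
\item $Z_0=Y$, the tower is continuous at limit ordinals, and each $Z_{\xi+1}\to Z_\xi$ is objectwise a base change of a level fibration between local objects.
\item The map from $X$ to the limit of the tower, formed in $\K_{\alpha'}^{\J}$, is an objectwise weak equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
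\emph{Step 1: the tower.} Given $X\to Z_\xi$, apply Lemma \ref{l:replacement} to it as a diagram indexed by $\J\times[1]$. We get a map $\widehat X\to\widehat Z$ of objectwise local diagrams. By Lemma \ref{l:wfs}(1b) we may assume that it is an objectwise level fibration. Put
\[ Z_{\xi+1}=Z_\xi\times_{\widehat Z}\widehat X , \]
and take limits at limit ordinals. Then (1) holds.

Fix $j$ and $c$, and let $q_\xi\colon\Phi_cZ_\xi(j)\to\Phi_cX(j)$ be the induced map. Let $t_\xi$ be the composite $\Phi_cX(j)\cong\Phi_c\widehat X(j)\to\Phi_cZ_{\xi+1}(j)$. In $\Ho(\V)$ we have
\begin{equation}\label{e:interleave}
q_{\xi+1}t_\xi=\mathrm{id},\qquad t_\xi q_\xi=\Phi_c\bigl(Z_{\xi+1}(j)\to Z_\xi(j)\bigr).
\end{equation}
The second equation is checked by precomposing with $\Phi_c\widehat Z(j)\cong\Phi_cZ_\xi(j)$.

\emph{Step 2: a consequence of \eqref{e:interleave}.} Fix cofibrant replacements $\widetilde X_j\to X(j)$ in $\K_\alpha$. Suppose that, in some extension $\K_\beta$, we have a tower $(Q_\xi)$ of cofibrant replacements of the $Z_\xi(j)$, with compatible maps $\widetilde X_j\to Q_\xi$ over $X(j)\to Z_\xi(j)$. We claim that
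\begin{equation}\label{e:claim}
\colim_{\xi<\lambda}\K_\beta(Q_\xi,r_c)\longrightarrow\K_\beta(\widetilde X_j,r_c)
\end{equation}
is a weak equivalence.

Write $B_\xi$ for the terms of the colimit and $B$ for the target. In the $\infty$-category underlying $\V$, consider the sequence
\[ B_\xi\xrightarrow{q_\xi}B\xrightarrow{t_\xi}B_{\xi+1}\xrightarrow{q_{\xi+1}}B\xrightarrow{t_{\xi+1}}B_{\xi+2}\to\cdots . \]
An $\omega$-indexed diagram is determined up to equivalence by the homotopy classes of its successive maps. So by \eqref{e:interleave}, this sequence has one cofinal subsequence equivalent to $(B_{\xi+n})_n$ and another consisting of equivalences. Filtered colimits in $\V$ are homotopy colimits. Hence $B\to B_{\xi+1}\to\colim_nB_{\xi+n}$ is invertible in $\Ho(\V)$. It is a section of $\colim_nB_{\xi+n}\to B$, which is therefore a weak equivalence. The map \eqref{e:claim} is the filtered colimit of these maps over $\xi$, and the claim follows.

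\emph{Step 3: the extension.} Well-order the objects of $\J$, with order type $\theta$, and put $\alpha'=\alpha+\theta\cdot\omega$. Assign the ordinals $\alpha\leq\beta<\alpha'$ to the objects of $\J$ by running through the well-ordering $\omega$ times. The ordinals assigned to a given $j$ form an $\omega$-sequence cofinal in $\alpha'$.

Let $Z^\beta$ be the limit of the tower $(Z_\xi)$ formed in $\K_\beta^{\J}$. These objects are compatible under restriction. Together with the $\K_\beta$ we construct cofibrant replacements $P_j^\beta\to Z^\beta(j)$, also compatible under restriction. We obtain $P_j^\alpha$ by factoring $\widetilde X_j\to Z^\alpha(j)$. At limit ordinals there is nothing to choose.

Suppose that $\beta$ has been reached and is assigned to $j$. Put $P=P_j^\beta$. Define $Q_\xi$ recursively by factoring
\[ P\longrightarrow Z_\xi(j)\times_{\lim_{\eta<\xi}Z_\eta(j)}\lim_{\eta<\xi}Q_\eta \]
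in $\K_\beta$ as a cofibration followed by a trivial fibration. Then $Q\to Z_\bullet(j)$ is a Reedy trivial fibration of towers, so each $Q_\xi\to Z_\xi(j)$ is a cofibrant replacement. We use $(\lambda,P,Q)$ to define $\K_{\beta+1}$. By Step 2, $L_\beta r_c\to\K_\alpha(\widetilde X_j,r_c)$ is a natural weak equivalence of fibrant objects. The target is weakly corepresentable by the proof of Lemma \ref{l:replacement}, so the sequence remains admissible.

Let $g^\beta\in\K_{\beta+1}$ be the extension of $P$ given by $L_\beta P\to L_\beta P\amalg\Delta^0\to R_\beta P$, where the extra vertex goes to the identity of $P$. Then $\iota P\to g^\beta$ is a cofibration, and \eqref{e:hom} gives $\K_{\beta+1}(g^\beta,F)\cong F_\beta$ for all $F$. In particular, $\K_{\beta+1}(-,r_c)$ sends $\widetilde X_j\to g^\beta$ to the map \eqref{e:claim}. Thus
\begin{equation}\label{e:generator}
\widetilde X_j\to g^\beta\ \text{ is a weak equivalence.}
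\end{equation}
The maps $Q_\xi\to Z_\xi(j)$ define a vertex of $\lim_\xi L_\beta Z_\xi(j)=Z^{\beta+1}(j)_\beta$. This vertex is a map $g^\beta\to Z^{\beta+1}(j)$ which extends $P\to Z^\beta(j)$. By factoring its last matching map, we factor it as a cofibration $g^\beta\to P_j^{\beta+1}$, which restricts to the identity of $P$, followed by a trivial fibration. For $j'\neq j$ we define $P_{j'}^{\beta+1}$ in the same way, starting from $\iota P_{j'}^\beta\to Z^{\beta+1}(j')$.

\emph{Step 4: proof of \textup{(2)}.} Let $\beta_0<\beta_1<\cdots$ be the ordinals assigned to $j$. In $\K_{\alpha'}$ we have cofibrations
\[ g^{\beta_n}\to P_j^{\beta_n+1}\to P_j^{\beta_{n+1}}\to g^{\beta_{n+1}} \]
under $\widetilde X_j$. The colimit of the $g^{\beta_n}$ is $P_j^{\alpha'}$, since the restriction of this sequence to each $\K_{\beta_m}$ is eventually constant at $P_j^{\beta_m}$. By \eqref{e:generator}, the objects $\K_{\alpha'}(g^{\beta_n},r_c)$ form a tower of trivial fibrations. Hence $\widetilde X_j\to P_j^{\alpha'}$ is a weak equivalence. This is a map of cofibrant replacements over $X(j)\to Z^{\alpha'}(j)$, which proves (2).
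\end{proof}

\begin{proof}[Proof of Theorem \ref{t:localization}]
We apply Proposition \ref{p:step} $\kappa$ times, with strictly increasing regular cardinals $\lambda$, and let $\M=\bigcup_{\alpha<\kappa}\K_\alpha$ be the union along the functors $\iota$. For each $\alpha$ there are, up to isomorphism, at most $\kappa$ pairs consisting of a small $\J$ and a map in $\K_\alpha^{\J}$. Using a function $\kappa\to\kappa\times\kappa$ with unbounded fibres, we arrange that each such pair is treated at some later step. As $\kappa$ is regular, every small diagram in $\M$ lies in some $\K_\alpha$.

The $\V$-category $\M$ has small mapping objects and a class of isomorphism classes of objects. It has small weighted colimits, since $\iota$ preserves them. It has small weighted limits because the $\lambda_\beta$ tend to $\kappa$: the limit of a given diagram, formed in a sufficiently late $\K_\alpha$, is preserved from then on. For the same reason, the systems (a) and (c) of Lemma \ref{l:wfs} induce weak factorization systems on every $\M^{\J}$. The cofibrations and weak equivalences of the $\K_\alpha$ define those of $\M$. Define the fibrations by the right lifting property against cofibrations which are weak equivalences.

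Let $X\to Y$ be a map in $\M^{\J}$, with $\J$ non-empty, and consider the step at which it is treated. We get a factorization $X\to Z^{\alpha'}\to Y$ whose first map is an objectwise weak equivalence. The pullbacks and limits in Proposition \ref{p:step}(1) are $\lambda$-small, so they remain such in $\M$. The object $Z^{\alpha'}$ remains the limit of the whole tower in $\M$, since $\lambda_\beta>\lambda$ for $\beta\geq\alpha'$. By Lemma \ref{l:weak}(2), $Z^{\alpha'}\to Y$ is therefore an objectwise fibration.

Taking $\J$ terminal, Remark \ref{r:recognition} shows that $\M$ is a model category. By Lemma \ref{l:weak} it is a left proper $\V$-model category, and $\iota\colon\N\to\M$ is left Quillen. It is diagrammatic by Proposition \ref{p:criterion}. The objects $r_c$ are cofibrant, and they are fibrant by Lemma \ref{l:weak}(2). The functor $\bC\to\M^\circ$ is a weak equivalence on mapping objects since $\iota$ is fully faithful. By Lemma \ref{l:replacement}, every object of $\M$ is weakly equivalent to some $r_c$. So $\bC\to\M^\circ$ is a Dwyer--Kan equivalence.
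\end{proof}

\begin{cor}\label{c:enriched}
For every complete and cocomplete fibrant $\V$-category $\bD$ there are Dwyer--Kan equivalences $\bD\leftarrow\bC\to\M^\circ$, where $\bC$ is fibrant and $\M$ is a left proper diagrammatic $\V$-model category.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:localization} to the reflective embedding of Proposition \ref{p:ambient}. Its hypotheses hold by Proposition \ref{p:mixed}.
\end{proof}

\section{Model categories for \texorpdfstring{$\infty$}{infinity}-bicategories}\label{s:bicat}

In this section $\V=\ms$. To deduce Theorem \ref{t:A} we first show that a locally small $\infty$-bicategory has an enriched model with small mapping objects. We then compare Definition \ref{d:complete} with the existence of 2-(co)limits.

\subsection{Models with small mapping objects}

\begin{lemma}\label{l:small-model}
Every locally small $\infty$-bicategory $\C$ is equivalent to the scaled nerve $\Nsc(\bD)$ of a fibrant $\V$-category $\bD$ with small mapping objects and a class of objects.
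\end{lemma}

\begin{proof}
We use a shrinking argument. Let $X$ be a large fibrant marked simplicial set which is weakly equivalent to a small one. Choose inverse homotopy equivalences $f\colon X_0\to X$ and $g\colon X\to X_0$ with $X_0$ small, a homotopy $h$ from the identity to $fg$, and fillers in $X$ for the generating trivial cofibrations. Suppose that a simplicial subset $X'$, with the induced marking, contains $f(X_0)$ and is closed under $h$ and the fillers. Then $X'$ is fibrant and $X'\to X$ is a weak equivalence. These conditions involve a small set of operations of small arity, so any small set of simplices lies in a small such $X'$. The same applies simultaneously to a small family of objects $X$ with a small set of further operations, such as compositions or presheaf actions.

We may assume that $\C$ is non-empty. Since $\Nsc$ is a right Quillen equivalence \cite{Goodwillie}, $\C$ is equivalent to the nerve of a large fibrant enriched category. Let $\Y$ be the category of projectively fibrant-cofibrant large presheaves on it which are weakly equivalent to representables. Then $\Nsc(\Y)\simeq\C$. Choose objects $(y_\alpha)_{\alpha<\kappa}$ meeting every equivalence class of $\Y$. We construct a chain of small fibrant $\V$-categories $\bD_\alpha$, each full in the next, with compatible functors $\pi\colon\bD_\alpha\to\Y$ which are weak equivalences on mapping objects.

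Given $\bD_\alpha$, shrink $\Y(\pi-,y_\alpha)$ and take a cofibrant replacement. This gives a small projectively fibrant-cofibrant presheaf $P$ on $\bD_\alpha$ and a weak equivalence $P\to\Y(\pi-,y_\alpha)$. Factor the adjoint map $P\star\pi\to y_\alpha$ as a cofibration $P\star\pi\to y$ followed by a trivial fibration. Adjoin the triple $(P,y)$ to $\bD_\alpha$ as in the proof of Lemma \ref{l:cellular}, with $\Y$ in place of $\bD$. In each pullback \eqref{e:comma} the three objects are now fibrant, the left map is a weak equivalence and the right map is a fibration. So the new mapping objects are fibrant and map by weak equivalences to those of $\Y$. Shrinking them, while keeping all of $\bD_\alpha$, gives $\bD_{\alpha+1}$. We take unions at limit ordinals and put $\bD=\bigcup_\alpha\bD_\alpha$. Then $\bD\to\Y$ is a Dwyer--Kan equivalence.
\end{proof}

\subsection{Comparison with 2-(co)limits}

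We use the following two results.
\begin{itemize}
\item[(i)] An $\infty$-bicategory $\C$ has all small inner limits if and only if it has all small outer limits, if and only if it has all small weighted limits, and each inner or outer limit is a weighted limit. Here the limit of $f\colon\I\to\C$ weighted by $w\colon\I\to\Catoo$ is an object $\ell$ with a transformation $w\Rightarrow\Hom_{\C}(\ell,f-)$ inducing equivalences
\[ \Hom_{\C}(x,\ell)\simeq\Nat_{\I}(w,\Hom_{\C}(x,f-)) \]
for all $x$. See \cite[\S5.2]{GHL}, and \cite{AHM} for a model independent account.
\item[(ii)] For a small $\infty$-bicategory $\I$ and a Dwyer--Kan equivalence $\Csc(\I)\to\J$, the natural functor $\Nsc((\V^{\J})^\circ)\to\Fun(\I,\Catoo)$ is an equivalence. Here $\Csc$ is the left adjoint of $\Nsc$ and $\V^{\J}$ has the projective model structure. See \cite[\S3.3]{GHL}.
\end{itemize}

\begin{prop}\label{p:compare}
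A fibrant $\ms$-category $\bD$ is complete if and only if $\Nsc(\bD)$ has all small inner and outer limits. These are then weighted homotopy limits in $\bD$. The dual statement holds for colimits.
\end{prop}

\begin{proof}
Let $\Csc(\I)\to\J$ be as in (ii). Let $X\colon\J\to\bD$ be a diagram and $W$ a projectively cofibrant weight, and let $f$ and $w$ be the corresponding functors on $\I$. By (ii), the marked simplicial set $\Nat_{\J}(W,\bD(x,X-))$ computes $\Nat_{\I}(w,\Hom(x,f-))$, compatibly with composition. So a weighted homotopy limit for $(X,W)$ is the same as a weighted limit for $(f,w)$.

Every pair $(f,w)$ arises in this way. Indeed, take $\J=\Csc(\I)$, let $X$ be adjoint to $f$, and obtain $W$ from (ii). Conversely, let $(X,W)$ be given on an arbitrary small $\J$, and choose a trivial cofibration $u\colon\J\to\J'$ with $\J'$ fibrant. Since $\bD$ is fibrant, $X$ extends to $\J'$. Replacing $W$ by its left Kan extension along $u$ does not change the presheaf of Definition \ref{d:complete}. We may then take $\I=\Nsc(\J')$. The claim now follows from (i).
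\end{proof}

\begin{cor}\label{c:main}
An $\infty$-bicategory $\C$ is equivalent to $\M_\infty$ for some $\ms$-model category $\M$ if and only if it is locally small and has all small inner and outer limits and colimits. For any such $\M$ these are weighted homotopy (co)limits in $\M$, and $\M$ may be chosen left proper and diagrammatic.
\end{cor}

\begin{proof}
For any $\M$, the $\infty$-bicategory $\M_\infty=\Nsc(\M^\circ)$ is locally small. It has the stated limits and colimits by Propositions \ref{p:necessary} and \ref{p:compare}. Conversely, given $\C$, write $\C\simeq\Nsc(\bD)$ as in Lemma \ref{l:small-model}. Then $\bD$ is complete and cocomplete by Proposition \ref{p:compare}, and Corollary \ref{c:enriched} applies.
\end{proof}

\begin{rem}
Applying the result to $\C^{\op}$ gives a right proper diagrammatic model instead. We do not obtain a model which is proper on both sides. Nor do we obtain functorial factorizations on all of $\M$. However, since $\M$ is diagrammatic, its factorizations can be chosen $\V$-functorially on any small $\V$-category of arrows.
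\end{rem}

\begin{thebibliography}{99}

\bibitem{AHM} F.~Abell\'an, R.~Haugseng and L.~Martini, \emph{Free fibrations, lax colimits and Kan extensions for $(\infty,2)$-categories}, arXiv:2602.07604.

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem{BH} J.~Bourke and S.~Henry, \emph{Algebraically cofibrant and fibrant objects revisited}, arXiv:2005.05384.

\bibitem{BF} A.~K.~Bousfield and E.~M.~Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978.

\bibitem{CHK} C.~Cassidy, M.~H\'ebert and G.~M.~Kelly, \emph{Reflective subcategories, localizations and factorization systems}, J. Austral. Math. Soc. Ser. A \textbf{38} (1985).

\bibitem{CD} B.~Chorny and W.~G.~Dwyer, \emph{Homotopy theory of small diagrams over large categories}, Forum Math. \textbf{21} (2009).

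\bibitem{Cole} M.~Cole, \emph{Mixing model structures}, Topology Appl. \textbf{153} (2006).

\bibitem{DL} B.~J.~Day and S.~Lack, \emph{Limits of small functors}, J. Pure Appl. Algebra \textbf{210} (2007).

\bibitem{Dugger} D.~Dugger, \emph{Combinatorial model categories have presentations}, Adv. Math. \textbf{164} (2001).

\bibitem{GHL} A.~Gagna, Y.~Harpaz and E.~Lanari, \emph{Fibrations and lax limits of $(\infty,2)$-categories}, arXiv:2012.04537.

\bibitem{Hirschhorn} P.~S.~Hirschhorn, \emph{Model categories and their localizations}, American Mathematical Society, 2003.

\bibitem{LR} S.~Lack and J.~Rosick\'y, \emph{Homotopy locally presentable enriched categories}, arXiv:1311.3712.

\bibitem{Lawson} T.~Lawson, \emph{Localization of enriched categories and cubical sets}, Theory Appl. Categ. \textbf{32} (2017).

\bibitem{Loubaton} F.~Loubaton, \emph{The complicial model of $(\infty,\omega)$-categories}, arXiv:2207.08504.

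\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem{Goodwillie} J.~Lurie, \emph{$(\infty,2)$-categories and the Goodwillie calculus I}, arXiv:0905.0462.

\bibitem{Moser} L.~Moser, \emph{Injective and projective model structures on enriched diagram categories}, Homology Homotopy Appl. \textbf{21} (2019).

\bibitem{Nikolaus} T.~Nikolaus, \emph{Algebraic models for higher categories}, Indag. Math. \textbf{21} (2011).

\bibitem{OR} V.~Ozornova and M.~Rovelli, \emph{Model structures for $(\infty,n)$-categories on (pre)stratified simplicial sets and prestratified simplicial spaces}, Algebr. Geom. Topol. \textbf{20} (2020).

\bibitem{RR} G.~Raptis and J.~Rosick\'y, \emph{The accessibility rank of weak equivalences}, Theory Appl. Categ. \textbf{30} (2015).

\bibitem{Sh15} M.~Shulman, \emph{Reedy categories and their generalizations}, arXiv:1507.01065.

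\bibitem{Sh19} M.~Shulman, \emph{All $(\infty,1)$-toposes have strict univalent universes}, arXiv:1904.07004.

\bibitem{Szumilo} K.~Szumi\l o, \emph{Homotopy theory of cocomplete quasicategories}, Algebr. Geom. Topol. \textbf{17} (2017).

\end{thebibliography}

\end{document}
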